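\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\del}{\partial}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\rank}{rank}

\title{The Pullback Equation for Closed Forms of Higher Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given two closed $k$-forms on an $n$-manifold, the pullback equation asks for a diffeomorphism carrying one to the other. For forms of constant linear type, its local theory is classical when $k=1,2,n-1,n$. Finding conditions for its solvability when $3\le k\le n-2$ has been an open problem. We show that, for all large $n$, there is no algorithmic criterion in any of these degrees.

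We begin by showing that every first-order linear system of partial differential equations is solvable exactly when two associated closed 3-forms are equivalent. These forms are nondegenerate and have the same constant linear type. We then transfer the construction to all degrees $3\le k\le n-2$. This gives a polynomial $k$-form whose local equivalence class is undecidable, in every regularity class from $C^1$ to analytic.

Finally, we show that Moser's stability problem on a torus is undecidable even for forms which admit Darboux coordinates everywhere, and that Darboux coordinates for a 3-form can be less regular than the form by any number of derivatives.
\end{abstract}

\section{Introduction}

Multisymplectic geometry studies closed nondegenerate forms of arbitrary degree. One of the first things to ask about two such forms is whether they are the same form written in different coordinates. That is, given closed $k$-forms $\omega$ and $\omega'$ in $n$ variables, we look for a diffeomorphism $\varphi$ satisfying the `pullback equation'
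\begin{equation}\label{pullback}
\varphi^*\omega'=\omega .
\end{equation}
In this introduction we recall the degrees in which the equation is understood, describe our results for the other degrees, and compare them with earlier work.

\subsection*{The theorems of Darboux and Moser}

There is an evident necessary condition for (\ref{pullback}). At corresponding points the two forms must have the same `linear type', meaning that they differ by a linear change of variables. Suppose, then, that both forms have one and the same linear type at every point. If $k=1,2,n-1$ or $n$, the equation always has a local solution. For $k=2$ this is Darboux's theorem.

For symplectic forms and volume forms more is true. By Moser's theorem \cite{Moser}, all forms in a path of cohomologous symplectic or volume forms on a closed manifold are diffeomorphic. Moreover, in H\"older spaces one can find solutions with one more derivative than the data \cite{BD,DM}.

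\subsection*{Forms of higher degree}

The monograph of Csat\'o, Dacorogna, and Kneuss \cite{CDK} is devoted to (\ref{pullback}). In the range $3\le k\le n-2$ it treats forms of special structure, and it leaves the general case open. Two difficulties are well known in this range. There are usually continuous families of linear types, and a form of constant linear type can still have local differential invariants. Neither difficulty excludes a finite test for solvability, of the kind that curvature and its derivatives provide for analytic Riemannian metrics.

The problem does not specify what counts as a criterion. We take it to mean a procedure which, given two explicit forms, decides in finitely many steps whether (\ref{pullback}) has a solution. We prove that no such procedure exists in high dimensions. Table \ref{table} compares the two ranges of degrees.

\begin{table}[ht]
\centering\small
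\begin{tabular}{|l|c|c|}
\hline
 & \textbf{symplectic and volume forms} & \textbf{closed 3-forms, $n$ large}\\ \hline
local equivalence, same constant type & always holds & undecidable\\ \hline
cohomologous paths of Darboux forms & always trivial & undecidable\\ \hline
regularity of Darboux coordinates & gain of one derivative & arbitrary loss\\ \hline
\end{tabular}
\caption{The pullback equation for nondegenerate closed forms.}\label{table}
\end{table}

\subsection*{Overview of main results}

In Section \ref{linear} we study a family of 3-forms on vector spaces. Each of them determines a `vertical' subspace, which every symmetry must preserve.

In Section \ref{pde} we restrict the canonical 3-form on the exterior square of a cotangent bundle to an affine sub-bundle. The result vanishes on some section of this sub-bundle exactly when a certain linear differential equation has a solution. Since the vertical subspace is intrinsic, so is the existence of such a section. Theorem \ref{encoding} shows that every first-order linear system arises in this way from forms of constant linear type. In Section \ref{degree} we pass to the other degrees.

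Our main result is Theorem \ref{local}. For all large $n$ and all $3\le k\le n-2$, it provides a closed polynomial $k$-form $\Omega$ on $\R^n$ and a computable sequence of closed polynomial $k$-forms $\Omega_a$, all of the same constant linear type. Near the origin, each $\Omega_a$ is either analytically equivalent to $\Omega$ or not even $C^1$-equivalent to it, and no algorithm can tell which. By the classical results above, the range of degrees cannot be enlarged. Theorem \ref{global} is a global counterpart on a torus, in which all the forms are cohomologous and have Darboux coordinates near every point. Section \ref{regularity} gives applications to regularity.

The dimensions we need are very large. Our results say nothing about small $n$.

\subsection*{Previous work}

The existence of moduli for forms of intermediate degree goes back to Martinet \cite{Martinet}; see also the survey \cite{GT}. Darboux theorems for particular linear types were proved by Martin \cite{Martin} and, more recently, by Derdzinski, Piccione, and Terek \cite{DPT}. Further examples and counterexamples are collected in \cite{RW}. To our knowledge, no undecidability result for (\ref{pullback}) was known in any of these settings.

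We borrow several ideas. The canonical forms on exterior powers of cotangent bundles come from classical field theory \cite{Kijowski,CIL}. Guillemin and Sternberg \cite{GS} placed an unsolvable linear equation inside an equivalence problem, in their case for $G$-structures. The passage from Hilbert's tenth problem to differential equations is due to Adler \cite{Adler} and to Denef and Lipshitz \cite{DL}. Our equation in Section \ref{undecidable} is that of \cite{DL}, with rotations in place of dilations. Lemma \ref{venant} is modelled on the Saint-Venant compatibility condition from elasticity. The new ingredient is the reduction of an arbitrary linear system to the equivalence of a single pair of closed forms of constant linear type.

\section{Linear theory}\label{linear}

We begin with the linear algebra needed in later sections.

\begin{definition}
A form $\omega$ on a vector space is {\bf nondegenerate} iff $\iota_v\omega=0$ implies $v=0$, and {\bf indivisible} iff $\xi\wedge\omega=0$ implies $\xi=0$ for covectors $\xi$. Two forms have the same {\bf linear type} iff a linear isomorphism carries one to the other. A differential form has {\bf constant linear type} iff its values at any two points have the same linear type.
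\end{definition}

Let $V=\R^p\times\R^\ell$ have coordinates $x^i,z^b$, and let $\Mat$ be the space of real $p\times\ell$ matrices. To $t\in\Mat$ we assign the 2-form
\[
\theta(t)=\sum_{i,b}t_{ib}\,dx^i\wedge dz^b ,
\]
whose rank is twice the rank of $t$. Let $M\colon\Mat\to\R^c$ be a surjective linear map with kernel $K$. Choose a basis $\kappa_j$ of $K$, with corresponding coordinates $y^j$. On $V\oplus K$ we have the 3-form
\[
\omega_M=\sum_j dy^j\wedge\theta(\kappa_j).
\]
We call vectors in $K$ {\bf vertical}, and forms pulled back from $V$ {\bf horizontal}.

\begin{definition}
The map $M$ is {\bf padded} iff there is a $\rho\ge1$ such that $\ell=2\rho+1$, $p>\rho+1$, and $M(t)$ does not depend on the last $\rho+1$ rows or on the last $\rho+1$ columns of $t$. We call these rows and columns {\bf idle}.
\end{definition}

Any $M$ can be padded by adjoining idle rows and columns. The point of doing so is the next proposition.

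\begin{proposition}\label{vertical}
Let $M$ be padded, let $T$ be a horizontal 3-form, and put $\omega=\omega_M+T$. Then $K$ is the span of the vectors $v$ with $\rank\iota_v\omega\le2\rho$. Moreover, $\omega$ is nondegenerate and indivisible.
\end{proposition}

\begin{proof}
If $v\in K$, then $\iota_v\omega=\theta(v)$. The space $K$ is spanned by elements supported in the first $\rho$ columns, together with the matrices having a single non-zero entry in an idle row or column. All of these have rank at most $\rho$.

Now let $v\notin K$ and $\eta=\iota_v\omega$. For $\kappa\in K$ we have $\iota_\kappa\eta=-\iota_v\theta(\kappa)$, which is horizontal. Hence $K$ is isotropic for $\eta$. Suppose $dx^i(v)\ne0$ for some $i$. For each idle column $b$ there is a $\kappa\in K$ with $\theta(\kappa)=dx^i\wedge dz^b$, and the $\rho+1$ covectors
\[
\iota_v(dx^i\wedge dz^b)=dx^i(v)\,dz^b-dz^b(v)\,dx^i
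\]
are independent. If instead $dz^b(v)\neq0$ for some $b$, we use the idle rows in the same way. In either case, the image of $K$ in the symplectic vector space $(V\oplus K)/\ker\eta$ is isotropic of dimension at least $\rho+1$. So $\rank\eta\ge2\rho+2$, which proves the first statement.

If $\iota_v\omega=0$, it follows that $v\in K$ and $\theta(v)=0$, so $v=0$. Finally, suppose $\xi\wedge\omega=0$ with $\xi\neq0$. Then $\omega=\xi\wedge\beta$ for some $\beta$, and $\rank\iota_v\omega\le2$ for every $v\in\ker\xi$. Thus $\ker\xi\subseteq K$, which is impossible since $K$ has codimension $p+\ell>1$.
\end{proof}

Next, we give a condition under which $T$ does not affect the linear type. For $\xi\in\R^p$ and $u\in\R^\ell$, let $\xi\otimes u$ denote the matrix $(\xi_iu_b)$.

\begin{definition}
The map $M$ has {\bf no linear relations} iff the only linear map $\lambda\colon\R^p\to(\R^c)^*$ satisfying $\lambda(\xi)\bigl(M(\xi\otimes u)\bigr)=0$ for all $\xi$ and $u$ is $\lambda=0$.
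\end{definition}

A linear map with no linear relations is automatically surjective. Otherwise we could take $\lambda(\xi)$ to be $\xi_1$ times a non-zero functional annihilating its image.

\begin{proposition}\label{absorb}
Suppose $M$ has no linear relations, and $T$ lies in the span $W$ of the forms $dx^i\wedge dx^{i'}\wedge dz^b$. Then $\omega_M+T$ has the same linear type as $\omega_M$.
\end{proposition}

\begin{proof}
Identify $\xi\in\R^p$ with $\sum\xi_i\,dx^i$. We claim that the forms $\xi\wedge\theta(\kappa)$ with $\kappa\in K$ span $W$. Let $\psi\in W^*$ vanish on all of them. For each $\xi$, the functional $t\mapsto\psi(\xi\wedge\theta(t))$ vanishes on $K$. It therefore equals $\lambda(\xi)\circ M$ for a unique $\lambda(\xi)$, which depends linearly on $\xi$. Since $\xi\wedge\theta(\xi\otimes u)=0$, our hypothesis gives $\lambda=0$. Hence $\psi=0$, proving the claim.

We can therefore write $T=\sum_j\xi^j\wedge\theta(\kappa_j)$ with horizontal covectors $\xi^j$. Then
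\[
\omega_M+T=\sum_j(dy^j+\xi^j)\wedge\theta(\kappa_j),
\]
which is $\omega_M$ in a different basis.
\end{proof}

We will also need a standard fact about forms of codegree two.

\begin{lemma}\label{power}
Let $\sigma$ and $\sigma'$ be nondegenerate 2-forms on $\R^{2N}$, with $N\ge2$. Then $\sigma^{N-1}$ is nondegenerate and indivisible. If $\sigma'^{\,N-1}=c\,\sigma^{N-1}$, then $\sigma'=\lambda\sigma$ for some $\lambda$ with $\lambda^{N-1}=c$.
\end{lemma}

\begin{proof}
For $v\ne0$, both $\sigma\wedge\iota_v\sigma^{N-1}$ and $\iota_v\sigma\wedge\sigma^{N-1}$ are non-zero multiples of $\iota_v\sigma^N\neq 0$. This proves the first statement. In a symplectic basis one sees that $\sigma^{N-1}$ is a non-zero multiple of the contraction of a volume form with the bivector $\sigma^{-1}$. So $\sigma'^{-1}$ is proportional to $\sigma^{-1}$, and the second statement follows.
\end{proof}

\section{Closed 3-forms from linear differential equations}\label{pde}

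In this section we turn linear differential equations into pullback equations. Throughout, $r$ is a positive integer, $\infty$, or the symbol $\an$ for `real analytic'. In the last two cases $r+1$ means $r$.

\begin{definition}
Two forms $\omega,\omega'$ defined near $0\in\R^n$ are {\bf $C^r$-equivalent} iff there is a germ of $C^r$ diffeomorphism $\varphi$ with $\varphi(0)=0$ and $\varphi^*\omega'=\omega$. They are {\bf $C^r$-similar} iff $c\,\omega$ and $\omega'$ are $C^r$-equivalent for some constant $c\ne0$.
\end{definition}

\subsection{Gradient systems}

For a map $u\colon\R^p\to\R^\ell$, we view $du=(\del_iu_b)$ as a function with values in $\Mat$.

\begin{definition}
A {\bf gradient system} is an equation of the form
\begin{equation}\label{gradient}
M\bigl(du(x)\,h(x)\bigr)=F(x),
\end{equation}
where $M$ is surjective and padded, $h$ is a smooth map into $\mathrm{GL}_\ell(\R)$, and $F$ is a $C^1$ map into $\R^c$.
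\end{definition}

Fix a linear right inverse $S$ of $M$. The matrices $t$ with $M(t\,h(x))=F(x)$ are those of the form
\begin{equation}\label{tdef}
t=\bigl(y+SF(x)\bigr)\,h(x)^{-1},\qquad y\in K .
\end{equation}
Regarding $t$ as a function of $(x,z,y)\in V\oplus K$, we define
\[
\theta_F=\theta(t),\qquad\omega_F=d\theta_F .
\]
In other words, $\omega_F$ is the canonical 3-form of $\Lambda^2T^*V$ restricted to an affine sub-bundle. We write $\theta_0$ and $\omega_0$ for the forms obtained when $F=0$.

\begin{proposition}\label{type}
At every point, $\omega_F$ is nondegenerate and indivisible, and $K$ is the span of the vectors $v$ with $\rank\iota_v\omega_F\le2\rho$. If $M$ has no linear relations, then $\omega_F$ has the linear type of $\omega_M$ at every point.
\end{proposition}

\begin{proof}
Let $\alpha^b=\sum_{b'}(h^{-1})_{bb'}\,dz^{b'}$, so that $\theta_F=\sum(y+SF)_{ib}\,dx^i\wedge\alpha^b$. Since $F$ and $h$ depend only on $x$, we get
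\[
\omega_F=\sum_{i,b}dy_{ib}\wedge dx^i\wedge\alpha^b+T,
\]
where $T$ is a combination of the forms $dx^i\wedge dx^{i'}\wedge\alpha^b$. In the coframe $(dx,\alpha,dy)$, the first term is $\omega_M$. Now apply Propositions \ref{vertical} and \ref{absorb}.
\end{proof}

\begin{proposition}\label{dictionary}
Suppose $h$ and $F$ are of class $C^r$.
\begin{enumerate}
\item If $u$ is a $C^{r+1}$ solution of (\ref{gradient}), then
\[
\tau(x,z,y)=\bigl(x,\;z,\;y+du(x)h(x)-SF(x)\bigr)
\]
is a $C^r$ diffeomorphism with
\[
\tau^*\theta_F=\theta_0+d\gamma,\qquad\gamma=\sum_bu_b\,dz^b .
\]
Hence $\tau^*\omega_F=\omega_0$. If $du(0)=0$, then $\tau(0)=0$.
\item If $\omega_0$ and $\omega_F$ are $C^r$-similar, then (\ref{gradient}) has a $C^{r+1}$ solution near $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For the first statement, equation (\ref{gradient}) says exactly that $du\,h-SF$ takes values in $K$. By (\ref{tdef}), $\tau^*t=y\,h^{-1}+du$, and $\theta(du)=d\gamma$. If $du(0)=0$, then (\ref{gradient}) gives $F(0)=0$, so $\tau$ fixes the origin.

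For the second statement, let $\varphi^*\omega_F=c\,\omega_0$. Proposition \ref{type} implies that the derivative of $\varphi$ carries $K$ onto $K$. The form $\omega_0$ vanishes on the submanifold $y=0$, which is transverse to $K$. So its image under $\varphi$ is, near the origin, the graph of a $C^r$ map $y=\kappa(x,z)$, and $\omega_F$ vanishes on this graph. Substituting $\kappa$ in (\ref{tdef}), we obtain a $C^r$ function $t(x,z)$ with
\[
M(t\,h)=F,\qquad\sum_{i,b}dt_{ib}\wedge dx^i\wedge dz^b=0 .
\]
The coefficient of $dx^i\wedge dx^{i'}\wedge dz^b$ in the second equation gives $\del_it_{i'b}=\del_{i'}t_{ib}$. By the Poincar\'e lemma, $t(x,0)=du(x)$ for some $u$ of class $C^{r+1}$, and $u$ solves (\ref{gradient}).
\end{proof}

\subsection{Arbitrary linear systems}

Now consider a first-order operator
\[
Lv=\sum_{i}G^i(x)\,\del_iv+G^0(x)\,v
\]
defined near $0\in\R^{p_0}$, where the $G^i$ are smooth complex matrices of any fixed size. We place no condition on the symbol. In particular, the system $Lv=f$ may be overdetermined, and its symbol may change rank.

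\begin{theorem}\label{encoding}
Given $L$, there are an integer $n_0$ and, for each smooth $f$, a smooth 2-form near $0\in\R^{n_0}$ whose differential $\omega_f$ has the following properties.
\begin{enumerate}
\item The forms $\omega_f$ are nondegenerate and indivisible, and they all have the same constant linear type.
\item The form $\omega_f$ is $C^r$-equivalent to $\omega_0$ if and only if it is $C^r$-similar to $\omega_0$, if and only if $Lv=f$ has a $C^{r+1}$ solution near $0$. For $r=\an$ we assume that $L$ and $f$ are analytic.
\item If $L$ and $f$ are analytic, so are the 2-form and $\omega_f$. If they are polynomial with coefficients in $\Q(\ii)$, then the 2-form and $\omega_f$ are polynomial with rational coefficients, and can be computed from $L$ and $f$.
\end{enumerate}
\end{theorem}

We need two lemmas. The first removes the term of order zero. Let $\zeta$ be a new complex variable, and let $R$ be the vector field that generates rotations of the $\zeta$-plane. Thus $R=\del/\del\vartheta$ for $\zeta=|\zeta|e^{\ii\vartheta}$, and $R$ has linear coefficients.

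\begin{lemma}\label{order0}
The equation $Lv=f$ has a $C^{r+1}$ solution near $0$ if and only if
\begin{equation}\label{weq}
\sum_iG^i\,\del_iw+\frac{1}{2\ii}\,G^0Rw=\zeta^2f
\end{equation}
has a $C^{r+1}$ solution $w(x,\zeta)$ near $0$. In that case $w$ can be chosen with $w(0)=0$ and $dw(0)=0$.
\end{lemma}

\begin{proof}
Given $v$, take $w=\zeta^2v$. Given $w$, fix a small $\varepsilon>0$ and take
\[
v(x)=\frac{1}{2\pi\varepsilon^2}\int_0^{2\pi}w\bigl(x,\varepsilon e^{\ii\vartheta}\bigr)\,e^{-2\ii\vartheta}\,d\vartheta .
\]
Integration by parts shows that $Lv=f$.
\end{proof}

Taking real and imaginary parts and renaming the variables, we can write (\ref{weq}) as a finite list of real equations
\begin{equation}\label{real}
\sum_{i=1}^{p_1}\sum_jg^e_{ij}(x)\,\del_iw_j=f^e(x),
\end{equation}
indexed by $e$. These cannot yet be used in Proposition \ref{type}, since their symbol varies from point to point. The second lemma moves all of this variation into the matrix $h$.

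We introduce one more variable $s$ and, for each $e$, new unknowns $u^e_0,u^e_1,\dots,u^e_{p_1}$. Define the 1-forms
\[
\beta^e_i=du^e_i+s^2\sum_jg^e_{ij}\,dw_j,\qquad1\le i\le p_1,
\]
and consider the system
\begin{equation}\label{block}
\sum_{i=1}^{p_1}\beta^e_i(\del_i)=s^2f^e,\qquad
\beta^e_i(\del_s)+\del_iu^e_0=0\quad(1\le i\le p_1),\qquad
\del_su^e_0=0 .
\end{equation}

\begin{lemma}\label{venant}
\begin{enumerate}
\item A solution $w(x)$ of (\ref{real}), together with $u^e_i=0$ for all $e$ and $i$, solves (\ref{block}). Conversely, if $(w,u)$ is a $C^2$ solution of (\ref{block}) near $0$, then $w(x,0)$ solves (\ref{real}).
\item After adjoining idle variables and idle unknowns, (\ref{block}) is a gradient system. Its map $M$ is defined over $\Z$, does not depend on $g$ or $f$, and has no linear relations. Its matrix $h$ has the form $1+\mathsf n$, where $\mathsf n^2=0$ and each entry of $\mathsf n$ is $0$ or one of the $s^2g^e_{ij}$.
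\end{enumerate}
\end{lemma}

\begin{proof}
The first claim in (1) is immediate. For the converse, we suppress the index $e$ and work on a small box. The last equation in (\ref{block}) says that $u_0$ depends only on $x$. The middle equations give
\[
\del_su_i=-\del_iu_0-s^2\sum_jg_{ij}\,\del_sw_j .
\]
Differentiating the first equation with respect to $s$ and substituting, we obtain
\[
-\sum_i\del_i^2u_0(x)+2s\Bigl(\sum_{i,j}g_{ij}\,\del_iw_j-f\Bigr)-s^2\sum_{i,j}(\del_ig_{ij})\,\del_sw_j=0 .
\]
Setting $s=0$ shows that the first sum vanishes identically. We then divide by $s$ and let $s\to0$ to get (\ref{real}).

For (2), let $h$ be the matrix whose action on the right adds $s^2g^e_{ij}$ times the column of $w_j$ to the column of $u^e_i$, for all $e$, $j$, and $i\ge1$. This replaces $du^e_i$ by $\beta^e_i$ and leaves the other columns alone. So $h$ has the stated form, and (\ref{block}) is (\ref{gradient}) for a map $M$ with constant integer coefficients.

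Write $\xi_s$ for the component of $\xi$ corresponding to $s$. For each $e$, the corresponding components of $M(\xi\otimes u)$ are
\[
\sum_{i=1}^{p_1}\xi_iu_i,\qquad\xi_su_i+\xi_iu_0\quad(1\le i\le p_1),\qquad\xi_su_0 .
\]
Different values of $e$ involve different unknowns, so we may treat them separately. A linear relation consists of linear forms $\lambda',\lambda_1,\dots,\lambda_{p_1},\lambda''$ in all the components of $\xi$, idle ones included, such that
\[
\lambda'\xi_i+\lambda_i\xi_s=0\quad(1\le i\le p_1),\qquad\sum_{i=1}^{p_1}\lambda_i\xi_i+\lambda''\xi_s=0 .
\]
The first equations force $\lambda'=c\,\xi_s$ and $\lambda_i=-c\,\xi_i$ for a constant $c$. The last one becomes $c\sum\xi_i^2=\lambda''\xi_s$. Hence $c=0$ and $\lambda''=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{encoding}]
Let $F$ be the right-hand side of the gradient system in Lemma \ref{venant}, and set $\omega_f=\omega_F=d\theta_F$. We choose $S$ and the basis of $K$ to be rational. Then (1) follows from Proposition \ref{type}, and (3) follows from (\ref{tdef}) because $h^{-1}=1-\mathsf n$.

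Suppose $Lv=f$ has a $C^{r+1}$ solution. Lemmas \ref{order0} and \ref{venant} give a $C^{r+1}$ solution of the gradient system which vanishes at $0$ together with its differential; we take the idle unknowns to be zero. By Proposition \ref{dictionary}, $\omega_f$ is $C^r$-equivalent to $\omega_0$.

Conversely, suppose the two forms are $C^r$-similar. Proposition \ref{dictionary} gives a solution of the gradient system of class $C^{r+1}\subseteq C^2$. We set the idle variables equal to zero and apply Lemmas \ref{venant} and \ref{order0}. This gives a $C^{r+1}$ solution of $Lv=f$.
\end{proof}

\section{Forms of arbitrary degree}\label{degree}

We now transfer Theorem \ref{encoding} to all degrees $3\le k\le n-2$. Two constructions are enough. The first raises the degree and the dimension without lowering the codegree $n-k$.

Given a form $\omega$ on $X=\R^N$ and integers $k',n'\ge0$, let
\[
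\omega^{[k',n']}=\omega\wedge dq^1\wedge\dots\wedge dq^{k'}
\]
be the form on $X\times\R^{k'}\times\R^{n'}$, where $q$ is the coordinate on the middle factor. We use the same notation when all three factors are tori. This operation preserves closedness, constancy of linear type, and equivalence.

\begin{lemma}\label{product}
Let $\omega$ and $\omega'$ be nondegenerate and indivisible at every point. If $\omega^{[k',n']}$ and $\omega'^{[k',n']}$ are $C^1$-similar, then so are $\omega$ and $\omega'$. The same holds on tori, with global diffeomorphisms in place of germs.
\end{lemma}

\begin{proof}
Since $\omega$ is nondegenerate, the kernel of $\omega^{[k',n']}$ is the tangent space of the third factor. Since $\omega$ is indivisible, the covectors $\xi$ with $\xi\wedge\omega^{[k',n']}=0$ are the combinations of the $dq^i$. The same is true for $\omega'$.

Let $\Phi$ pull $\omega'^{[k',n']}$ back to $c\,\omega^{[k',n']}$. Then $\Phi$ and its inverse preserve both of these distributions. Hence the first two components of $\Phi$ have the form $\bigl(\varphi(X,q),\chi(q)\bigr)$, where $\chi$ and each $\varphi(\cdot,q)$ are diffeomorphisms. Therefore
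\[
\det D\chi(0)\cdot\varphi(\cdot,0)^*\omega'=c\,\omega .\qedhere
\]
\end{proof}

The second construction produces forms of codegree two. It uses a cotangent bundle twisted by a 2-form that is not closed. Let $\theta$ be a smooth 2-form near $0\in\R^N$, where $N\ge3$, and let $\pi\colon T^*\R^N\to\R^N$ be the projection. With canonical coordinates $(X,P)$, define
\[
\sigma_\theta=\sum_idP_i\wedge dX^i+\pi^*\theta,\qquad\Sigma_\theta=\sigma_\theta^{\,N-1}.
\]

\begin{lemma}\label{codegree}
The $(2N-2)$-form $\Sigma_\theta$ is closed, nondegenerate, and indivisible. It has constant linear type, and this type does not depend on $\theta$. Moreover:
\begin{enumerate}
\item If $\tau^*\theta'=\theta+d\gamma$, where $\tau$ is an analytic diffeomorphism germ fixing $0$ and $\gamma$ is an analytic 1-form vanishing at $0$, then $\Sigma_\theta$ and $\Sigma_{\theta'}$ are analytically equivalent.
\item If $d\theta$ and $d\theta'$ are nondegenerate and indivisible, and $\Sigma_\theta$ and $\Sigma_{\theta'}$ are $C^1$-similar, then $d\theta$ and $d\theta'$ are $C^1$-similar.
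\end{enumerate}
\end{lemma}

\begin{proof}
The 2-form $\sigma_\theta$ is nondegenerate, so all the pointwise statements follow from Lemma \ref{power} and the linear Darboux theorem. We have
\[
d\Sigma_\theta=(N-1)\,\pi^*d\theta\wedge\sigma_\theta^{\,N-2}.
\]
Every term on the right contains at least $3+(N-2)$ of the $N$ covectors $dX^i$, and hence vanishes.

For (1), the cotangent lift of $\tau$ pulls $\sigma_{\theta'}$ back to $\sigma_\theta+\pi^*d\gamma$. The translation $P\mapsto P-\gamma(X)$ pulls this form back to $\sigma_\theta$. Both maps fix the origin.

For (2), let $\Phi^*\Sigma_{\theta'}=c\,\Sigma_\theta$. By Lemma \ref{power}, $\Phi^*\sigma_{\theta'}=\lambda\,\sigma_\theta$ for a continuous function $\lambda$ with $\lambda^{N-1}=c$. So $\lambda$ is constant near the origin. Pullback by a $C^1$ map commutes with $d$ in the sense of distributions, as one sees by smooth approximation. Therefore $\Phi^*\pi^*d\theta'=\lambda\,\pi^*d\theta$. Now apply Lemma \ref{product} with $k'=0$ and $n'=N$.
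\end{proof}

\begin{theorem}\label{alldegrees}
Let $L$ have analytic coefficients, and let $n_0$ be as in Theorem \ref{encoding}. Suppose $n\ge3n_0$ and $3\le k\le n-2$. Then to each analytic $f$ one can assign a closed analytic $k$-form $\omega^{k,n}_f$ near $0\in\R^n$ so that:
\begin{enumerate}
\item all these forms have the same constant linear type;
\item if $Lv=f$ has an analytic solution near $0$, then $\omega^{k,n}_f$ is analytically equivalent to $\omega^{k,n}_0$;
\item if $\omega^{k,n}_f$ is $C^1$-equivalent to $\omega^{k,n}_0$, then $Lv=f$ has a $C^2$ solution near $0$.
\end{enumerate}
If $L$ and $f$ are polynomial over $\Q(\ii)$, then $\omega^{k,n}_f$ is polynomial over $\Q$ and can be computed from them.
\end{theorem}

\begin{proof}
If $n-k\ge n_0-3$, we take
\[
\omega^{k,n}_f=\omega_f^{[k-3,\;n-k-n_0+3]}.
\]
The statements then follow from Theorem \ref{encoding} and Lemma \ref{product}.

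Otherwise $k>2n_0$. Let $\theta_F$ be the primitive of $\omega_f$ constructed in the proof of Theorem \ref{encoding}, and take
\[
\omega^{k,n}_f=\Sigma_{\theta_F}^{[k-2n_0+2,\;n-k-2]}.
\]
An analytic solution of $Lv=f$ gives an analytic solution $u$ of the gradient system with $u(0)=0$ and $du(0)=0$. The pair $(\tau,\gamma)$ of Proposition \ref{dictionary} then satisfies the hypothesis of Lemma \ref{codegree}(1), which proves (2). Statement (3) follows by applying Lemma \ref{product}, Lemma \ref{codegree}(2), and Theorem \ref{encoding}, in that order. The remaining statements are clear from the formulas.
\end{proof}

\section{Undecidability}\label{undecidable}

We are now ready to prove our main results. We use the negative solution of Hilbert's tenth problem in the following form. Here $\N=\{0,1,2,\dots\}$.

\begin{theorem}[Davis, Putnam, Robinson, and Matiyasevich \cite{Mat}]\label{mrdp}
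There is a polynomial $Q\in\Z[Y_0,\dots,Y_\nu]$ such that the set
\[
\mathcal S=\{a\in\N\mid Q(a,m)=0\text{ for some }m\in\N^\nu\}
\]
is recursively enumerable but not recursive.
\end{theorem}

We fix such a $Q$ and write $Q(Y)=\sum_{|\mu|\le D}c_\mu Y^\mu$, where $\mu\in\N^{\nu+1}$. Note that $Q$ is not constant. We denote the standard basis of $\N^{\nu+1}$ by $e_0,\dots,e_\nu$.

\subsection{The local problem}

\begin{theorem}\label{local}
There is an integer $N$ with the following property. For all $n\ge N$ and $3\le k\le n-2$, there exist a closed $k$-form $\Omega$ on $\R^n$ and a computable sequence $(\Omega_a)_{a\in\N}$ of closed $k$-forms, all polynomial with rational coefficients, such that:
\begin{enumerate}
\item $\Omega$ and all the $\Omega_a$ have the same constant linear type;
\item if $a\notin\mathcal S$, then $\Omega_a$ is analytically equivalent to $\Omega$;
\item if $a\in\mathcal S$, then $\Omega_a$ is not $C^1$-equivalent to $\Omega$.
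\end{enumerate}
Consequently, for each $r\in\{1,2,\dots,\infty,\an\}$, no algorithm decides whether a given polynomial closed $k$-form of this linear type is $C^r$-equivalent to $\Omega$. In some dimension, the same statements hold for nondegenerate 3-forms.
\end{theorem}

\begin{proof}
Let $\zeta_0,\dots,\zeta_\nu$ be the coordinates on $\C^{\nu+1}$, and let
\[
E_j=\zeta_j\frac{\del}{\del\zeta_j}-\bar\zeta_j\frac{\del}{\del\bar\zeta_j}=-\ii\,\frac{\del}{\del\vartheta_j},\qquad\vartheta_j=\arg\zeta_j .
\]
Consider the following system for complex unknowns $v_\mu$ with $|\mu|\le D$:
\begin{equation}\label{diophantine}
E_jv_\mu-v_{\mu+e_j}=0\quad(|\mu|<D,\ 0\le j\le\nu),\qquad
\prod_{j=1}^\nu(1-\zeta_j)\sum_\mu c_\mu v_\mu=\zeta_0^a .
\end{equation}
It has the form $Lv=f_a$, where $L$ does not depend on $a$. Both $L$ and $f_a$ are polynomial over $\Q(\ii)$.

Suppose $a\notin\mathcal S$. Then $|Q(a,m)|\ge1$ for all $m\in\N^\nu$. So the series
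\[
v_\mu=\sum_{m\in\N^\nu}\frac{(a,m)^\mu}{Q(a,m)}\;\zeta_0^a\,\zeta_1^{m_1}\cdots\zeta_\nu^{m_\nu}
\]
converge on the unit polydisc, and they solve (\ref{diophantine}).

Now suppose $Q(a,m)=0$, and let $v$ be a $C^1$ solution near $0$. Restrict it to a small torus $|\zeta_0|=\dots=|\zeta_\nu|=\varepsilon$, and let $\hat v_\mu$ be the Fourier coefficient of $v_\mu$ at the frequency $(a,m)$. The first equations give $\hat v_\mu=(a,m)^\mu\,\hat v_0$. After dividing the last equation by $\prod(1-\zeta_j)$, we obtain
\[
0=Q(a,m)\,\hat v_0=\sum_\mu c_\mu\hat v_\mu=\varepsilon^{a+|m|},
\]
a contradiction.

We take $N=3n_0$, $\Omega=\omega_0^{k,n}$, and $\Omega_a=\omega_{f_a}^{k,n}$, and apply Theorem \ref{alldegrees}. An algorithm deciding equivalence would decide membership in $\mathcal S$, contrary to Theorem \ref{mrdp}. For the last statement, we use the forms of Theorem \ref{encoding} directly.
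\end{proof}

\subsection{Moser's problem on a torus}

In the previous theorem, the obstruction is concentrated at a point. Next we show that the global problem is undecidable even when there is no local obstruction at all. Let $\T=\R/2\pi\Z$.

\begin{theorem}\label{global}
There is an integer $N$ with the following property. For all $k$ and $n$ with $3\le k\le n-N$, there exist a $k$-form $\Omega$ on $\T^n$ with constant rational coefficients and a computable sequence $(\eta_a)_{a\in\N}$ of exact analytic $k$-forms, whose coefficients are rational functions over $\Q$ of the sines and cosines of the coordinates. For every real $\varepsilon\ne0$, they satisfy:
\begin{enumerate}
\item near each point, $\Omega+\varepsilon\eta_a$ has the constant coefficients of $\Omega$ in suitable analytic coordinates;
\item if $a\notin\mathcal S$, then an analytic diffeomorphism isotopic to the identity pulls $\Omega+\varepsilon\eta_a$ back to $\Omega$;
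\item if $a\in\mathcal S$, then no $C^1$ diffeomorphism of $\T^n$ pulls $\Omega+\varepsilon\eta_a$ back to $\Omega$.
\end{enumerate}
In some dimension, the same statements hold for nondegenerate 3-forms.
\end{theorem}

\begin{proof}
We use the variables $x^*,x^0,\dots,x^\nu$ and real unknowns $u_\mu$ with $|\mu|\le D$. For $\mu\ne0$, let $j(\mu)$ be the least index with $\mu_j>0$. Consider the system
\begin{equation}\label{torus}
\del_*u_\mu-\del_{j(\mu)}u_{\mu-e_{j(\mu)}}=0\quad(0<|\mu|\le D),\qquad
\sum_\mu c_\mu\,\del_*u_\mu=\varepsilon f_a,
\end{equation}
where
\[
f_a=\operatorname{Re}\Bigl(e^{\ii(x^*+ax^0)}\prod_{j=1}^\nu\bigl(2-e^{\ii x^j}\bigr)^{-1}\Bigr).
\]
There are as many equations as unknowns, and the coefficients are constant. Write the system as $M(du)=F$, and let $\xi=(1,Y)$. All but the last component of $M(\xi\otimes u)$ vanish exactly when $u_\mu=Y^\mu u_0$ for all $\mu$, and then the last component is
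\begin{equation}\label{symbol}
Q(Y)\,u_0 .
\end{equation}
So the symbol is invertible at $(1,Y)$ whenever $Q(Y)\ne0$. In particular, $M$ is surjective. After padding, we have a gradient system with $h=1$.

We choose $S$ and the basis of $K$ to be rational, and take all the coordinates $x,z,y$ modulo $2\pi$. Then
\[
\omega_F=\omega_M+d\,\theta(SF)
\]
is a nondegenerate closed 3-form on a torus $\T^{n_1}$, and $\omega_0=\omega_M$. We set $\Omega=\omega_M$ and define $\eta_a$ by $\varepsilon\eta_a=d\,\theta(SF)$.

Since the symbol is invertible at some real covector, the Cauchy--Kovalevskaya theorem gives analytic solutions of (\ref{torus}) near every point. Proposition \ref{dictionary}(1) then proves (1).

If $a\notin\mathcal S$, the functions
\[
u_\mu=\varepsilon\operatorname{Re}\sum_{m\in\N^\nu}\frac{2^{-|m|-\nu}\,(a,m)^\mu}{\ii\;Q(a,m)}\;e^{\ii(x^*+ax^0+m_1x^1+\dots+m_\nu x^\nu)}
\]
form a periodic analytic solution. The corresponding translation $\tau$ in Proposition \ref{dictionary} descends to the torus, where it is isotopic to the identity. This proves (2).

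Now suppose $Q(a,m)=0$, and let $\varphi$ be a $C^1$ diffeomorphism with $\varphi^*\omega_F=c\,\omega_M$ for some constant $c\neq0$. By Proposition \ref{type}, $\varphi$ permutes the fibres of the projection $(x,z,y)\mapsto(x,z)$. Hence it carries the section $y=0$ to a $C^1$ section on which $\omega_F$ vanishes. We can write this section as $y=\Lambda(x,z)+\kappa(x,z)$, with $\Lambda$ linear and $\kappa$ periodic, both taking values in $K$. The periodic function $t=\kappa+SF$ then satisfies
\[
M(t)=F,\qquad d\,\theta(t)=-d\,\theta(\Lambda),
\]
and the form $d\,\theta(\Lambda)$ has constant coefficients.

Let $\xi$ be the frequency which equals $(1,a,m)$ in the variables $x^*,x^0,\dots,x^\nu$ and is zero in the idle variables. Let $\hat t$ be the Fourier coefficient of $t$ at the frequency $\xi$ in $x$ and $0$ in $z$. The second equation gives $\xi_i\hat t_{i'b}=\xi_{i'}\hat t_{ib}$. Therefore $\hat t=\xi\otimes\hat u$ for some complex vector $\hat u$. By the first equation and (\ref{symbol}),
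\[
0=Q(a,m)\,\hat u_0=\varepsilon\,2^{-|m|-\nu-1},
\]
a contradiction.

This proves the theorem for $(k,n)=(3,n_1)$, and we have even excluded equivalence up to a constant factor. The general case, with $N=n_1-3$, follows by applying Lemma \ref{product} to the forms $\omega_F^{[k-3,\;n-k-N]}$.
\end{proof}

\section{Applications to regularity}\label{regularity}

Theorem \ref{encoding} transfers any pathology of linear equations to the pullback equation. We first show that solutions can be less regular than analytic data.

\begin{corollary}
For each $r\in\{1,2,\dots\}$ there are polynomial nondegenerate closed 3-forms, of the same constant linear type, which are $C^r$-equivalent but not $C^{r+1}$-equivalent. There are also such forms which are $C^\infty$-equivalent but not analytically equivalent.
\end{corollary}

\begin{proof}
The equation $xv'-(r+2)v=x^{r+2}$ has the $C^{r+1}$ solution $x^{r+2}\log|x|$. It has no $C^{r+2}$ solution, since the Taylor coefficient of $x^{r+2}$ on the left-hand side would vanish.

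The equation $x^3v'+2v=2x^2$ has the smooth solution
\[
v(x)=\int_0^\infty\frac{x^2e^{-t}}{1+x^2t}\,dt .
\]
Its only formal solution is the divergent series $\sum_j(-1)^jj!\,x^{2j+2}$, so it has no analytic solution. Now apply Theorem \ref{encoding} to both equations.
\end{proof}

Next, we consider forms that do admit Darboux coordinates. In contrast with the results of \cite{BD,DM}, there is no bound on the loss of derivatives that is independent of the dimension.

\begin{corollary}
For each integer $j\ge0$ there is a nondegenerate 3-form $\omega_M$ with constant coefficients that has the following property. For every integer $r>j$, there is a closed 3-form of class $C^r$ which is $C^{r-j}$-equivalent to $\omega_M$ but not $C^{r-j+1}$-equivalent to it.
\end{corollary}

\begin{proof}
On the plane with coordinates $x_1,x_2$, let $f(x_2)=|x_2|^{r+3/2}$, which is of class $C^{r+1}$ but not $C^{r+2}$. Pad the system
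\[
\del_1u_0=f(x_2),\qquad\del_1u_i-\del_2u_{i-1}=0\quad(1\le i\le j).
\]
We obtain a gradient system with $h=1$, for which $\omega_F$ is of class $C^r$. The functions
\[
u_i=\frac{x_1^{i+1}\,f^{(i)}(x_2)}{(i+1)!}
\]
form a $C^{r-j+1}$ solution with $du(0)=0$. By Proposition \ref{dictionary}, $\omega_F$ is $C^{r-j}$-equivalent to $\omega_M$.

A $C^{r-j+1}$ equivalence would give a solution of class $C^{r-j+2}$. Setting the idle variables to zero, we would have $\del_1^{j+1}u_j=f^{(j)}(x_2)$ in the sense of distributions. Integrating against a test function of $x_1$ with integral one shows that $f^{(j)}$ is then of class $C^{r-j+2}$ near $0$. This is impossible, since $f$ is not of class $C^{r+2}$.
\end{proof}

\section{Summary and future work}

For closed forms of constant linear type in high dimensions, we have determined the degrees in which local solvability of the pullback equation can be decided. When $k=1,2,n-1$ or $n$, the linear type is the only invariant. In every degree $3\le k\le n-2$ the problem is undecidable, even when one of the two forms is fixed. We conclude with three questions that our methods leave open.

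\subsection*{Small dimensions}
Our dimensions depend on the polynomial in Theorem \ref{mrdp}, and we have made no attempt to reduce them. What is the smallest dimension in which the local problem for closed 3-forms is undecidable? We do not know whether it is decidable for polynomial forms of constant linear type in dimensions six, seven, and eight.

\subsection*{Nondegenerate forms}
The forms in Theorem \ref{local} are nondegenerate exactly when we take $n'=0$ in Section \ref{degree}, as we do for $k=n-2$. It would be interesting to have nondegenerate examples for every pair $(k,n)$ in that theorem.

\subsection*{Stability in small codegree}
Theorem \ref{global} requires $n-k$ to be large, because the construction in Lemma \ref{codegree} does not descend to a torus. More generally, one would like to know which linear types satisfy Moser's stability theorem. For forms admitting Darboux coordinates, the proof of Theorem \ref{global} suggests examining the covectors at which the symbol of the linearized pullback equation drops rank.

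\begin{thebibliography}{99}

\bibitem{Adler}
A.~Adler.
Some recursively unsolvable problems in analysis.
{\em Proc. Amer. Math. Soc.}, 22:523--526, 1969.

\bibitem{BD}
S.~Bandyopadhyay and B.~Dacorogna.
On the pullback equation $\varphi^*(g)=f$.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 26:1717--1741, 2009.

\bibitem{CIL}
F.~Cantrijn, A.~Ibort, and M.~de~Le\'on.
On the geometry of multisymplectic manifolds.
{\em J. Austral. Math. Soc. Ser. A}, 66:303--330, 1999.

\bibitem{CDK}
G.~Csat\'o, B.~Dacorogna, and O.~Kneuss.
{\em The Pullback Equation for Differential Forms}.
Birkh\"auser, New York, 2012.

\bibitem{DM}
B.~Dacorogna and J.~Moser.
On a partial differential equation involving the Jacobian determinant.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 7:1--26, 1990.

\bibitem{DL}
J.~Denef and L.~Lipshitz.
Power series solutions of algebraic differential equations.
{\em Math. Ann.}, 267:213--238, 1984.

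\bibitem{DPT}
A.~Derdzinski, P.~Piccione, and I.~Terek.
Parallel differential forms of codegree two, and three-forms in dimension six.
Available as arXiv:2502.15061.

\bibitem{GT}
M.~Golubitsky and D.~Tischler.
A survey on the singularities and stability of differential forms.
{\em Ast\'erisque}, 59--60:43--82, 1978.

\bibitem{GS}
V.~Guillemin and S.~Sternberg.
The Lewy counterexample and the local equivalence problem for $G$-structures.
{\em J. Differential Geom.}, 1:127--131, 1967.

\bibitem{Kijowski}
J.~Kijowski.
A finite-dimensional canonical formalism in the classical field theory.
{\em Comm. Math. Phys.}, 30:99--128, 1973.

\bibitem{Martin}
G.~Martin.
A Darboux theorem for multi-symplectic manifolds.
{\em Lett. Math. Phys.}, 16:133--138, 1988.

\bibitem{Martinet}
J.~Martinet.
Sur les singularit\'es des formes diff\'erentielles.
{\em Ann. Inst. Fourier (Grenoble)}, 20:95--178, 1970.

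\bibitem{Mat}
Yu.~V. Matiyasevich.
{\em Hilbert's Tenth Problem}.
MIT Press, Cambridge, MA, 1993.

\bibitem{Moser}
J.~Moser.
On the volume elements on a manifold.
{\em Trans. Amer. Math. Soc.}, 120:286--294, 1965.

\bibitem{RW}
L.~Ryvkin and T.~Wurzbacher.
An invitation to multisymplectic geometry.
{\em J. Geom. Phys.}, 142:9--36, 2019.

\end{thebibliography}

\end{document}
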